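# The Threshold Distribution of a Random Laser, Derived from the Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample-to-sample distribution of the lasing threshold of a weakly disordered amplifying layer, starting from the wave equation. Earlier theory assumed that the random resonators are Poissonian and postulated their density. We use neither assumption. For Gaussian disorder of variance $1/G\to0$ and sample area $S=e^{G(s+o(1))}$, we prove that the threshold obeys a universal Weibull law for almost every $s$ above a fixed value. The proof holds in any dimension and does not require the optimal fluctuation to be known, unique or nondegenerate. The law is the mirror image of the one proposed by Apalkov and Raikh: its long tail points toward *low* thresholds. We also obtain the joint statistics of the best resonators and, for a class of correlators, the exact exponent in the size dependence of the typical threshold.

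## I. Introduction

A disordered amplifying film can lase without mirrors [1]. When scattering is weak, the feedback has been attributed to rare fluctuations of the dielectric constant that act as resonators [2]. Each excitation spot has its own best resonator, so the threshold $I$ varies from spot to spot. Histograms of $I$ have been measured as a function of the spot area $S$ [3].

The theory of these histograms is due to Apalkov and Raikh [4]. They assumed that the resonators form a Poisson process and that their density falls with the quality factor as $\exp[-G\ln^\lambda Q]$, with $G\gg1$. They concluded that the distribution of $I$ is universal. Related work on chaotic cavities [5] and slabs [6] also treats the decay rates as independent. To our knowledge, the threshold law of an extended medium has not been derived from a wave equation. Optimal-fluctuation estimates cannot supply it: they fix the logarithm of the density up to $o(G)$, while the distribution depends on changes of order one.

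Here we give such a derivation. The distribution is

$$F_S(I)=\frac{\beta}{I}\left(\frac{I}{I_S}\right)^{\beta}\exp\left[-\left(\frac{I}{I_S}\right)^{\beta}\right],\tag{1}$$

with parameters fixed by the action $J$ of the optimal fluctuation:

$$GJ\simeq\ln S,\qquad \beta\simeq G\left|\frac{dJ}{d\ln I}\right|\qquad\text{at } I=I_S.\tag{2}$$

The exponent in Eq. (1) has the opposite sign to that in Ref. [4].

**The model.** Write $\mathbf r=(x,y)$, with $x\in\mathbb R^d$ along the layer and $y\in\mathbb R^{d'}$ across it, where $d,d'\ge1$. Let $\chi$ be the indicator of the layer $|y|<1$. The medium absorbs everywhere at a rate $\alpha>0$, and only the layer is pumped. The scalar threshold equation [7], with the frequency dependence of the potential neglected, is $A\psi=0$, where

$$A(E,g,V)=-\Delta+U(y)+V(\mathbf r)-E-i\alpha+g\,\Gamma(E)\chi(y),\qquad \Gamma(E)=\frac{i}{1-i(E-E_a)/\gamma}.\tag{3}$$

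Here $U$ is any bounded real index profile, $g\ge0$ is the gain, and $\Gamma$ is a Lorentzian line of width $\gamma$ centered at $E_a$. Modes with $\operatorname{Im}E>0$ grow in time. The disorder is $V=V_\zeta$, where

$$V_h=\sigma(y)\,(u*h)(\mathbf r),\qquad \langle\zeta(\mathbf r)\zeta(\mathbf r')\rangle=G^{-1}\delta(\mathbf r-\mathbf r').\tag{4}$$

The noise $\zeta$ is real and Gaussian. The kernel $u\ne0$ is any real, even, compactly supported $C^1$ function. The envelope $\sigma$ is smooth, positive in the layer and zero outside.

We call $E$ *singular* if $A$ is not invertible on $L^2$. The threshold $T(V)$ is the least $g$ with a singular point in $\operatorname{Im}E\ge0$. The clean threshold is $g_0=T(0)$. With $\|\cdot\|$ denoting the $L^2$ norm, the action is

$$J(g)=\inf\{\tfrac12\|h\|^2:\ T(V_h)\le g\}.\tag{5}$$

The excitation spot is a cube $\Omega$ of side $L$, with $S=L^d$. The sample operator $A_S$ is Eq. (3) with the gain multiplied by a profile $0\le w(x)\le1$. We take $w=1$ on $\Omega$, $w=0$ farther than $\sqrt L$ from $\Omega$, and $|\nabla w|\le2/\sqrt L$. The disorder is switched off outside the concentric cube of side $2L$. If $T_S$ is the threshold of $A_S$, then $I=T_S-\alpha$ is the gain in excess of transparency, which plays the role of $1/Q$.

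**Theorem 1.** *(a) We have $g_0>\alpha$. On $(\alpha,g_0)$ the function $J$ is finite, continuous and nonincreasing, and it diverges at $\alpha$. Almost every $s>J(g_0-)$ is* regular, *meaning that $s=J(g_*)$ for a gain $g_*$ at which $\mu=-J'(g_*)$ exists and is positive.*

*(b) Let $s$ be regular, $G\to\infty$ and $G^{-1}\ln S\to s$. There are numbers $I_S\to g_*-\alpha$ such that, with $\beta=\mu GI_S$,*

$$\sup_{t>0}\left|\,\mathbb P(I>t)-e^{-(t/I_S)^\beta}\right|\to0.\tag{6}$$

*(c) Let $I_1<I_2<\dots$ be the excess thresholds of the individual resonators in $\Omega$, defined in Sect. III B. The numbers $(I_n/I_S)^\beta$ converge to a unit-rate Poisson process, and the positions become independent and uniform. The sample threshold satisfies $G(I-I_1)\to0$ in probability.*

**Theorem 2.** *For small $I$, $J(\alpha+I)\ge c\ln^4(1/I)$. If the Fourier transform of $u$ obeys $|\hat u(p)|\ge c(1+|p|)^{-N}$ for some $N$, then also $J(\alpha+I)\le C\ln^4(1/I)$. In that case, for large regular $s$,*

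$$c\left(\frac{\ln S}{G}\right)^{1/4}\le\ln\frac1{I_S}\le C\left(\frac{\ln S}{G}\right)^{1/4}.\tag{7}$$

Throughout, $c$ and $C$ are positive constants independent of $G$ and $S$.

Section II explains the idea. Section III proves Theorem 1, and Section IV proves Theorem 2. Section V gives the consequences and the limits of the result. Two lemmas on optimal fluctuations are proved in the Appendix.

## II. Qualitative consideration

This section is motivation only. Let $\rho(g)$ be the density of resonators with threshold at most $g$. If they are independent, a spot stays dark with probability $\exp[-S\rho(g)]$. If also $\rho\propto I^\beta$ near $I_S$, Eq. (1) follows. This is the classical Weibull law for minima [8].

Reference [4] reasons in the same way, and its Eq. (19) correctly contains $(Q/Q_S)^{-\beta}$. The sign of the exponent is reversed in passing to its Eq. (21), and the reversal carries over to the final formula. That slip is easy to repair. The real problem is to establish the two hypotheses.

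The local power law is the harder one, because the prefactor of $\rho$ is unknown. We avoid computing it. Multiply an optimal fluctuation by $1+\tau$. Its action rises by $2s\tau$, which costs a factor $e^{-2s\tau G}$. It remains optimal to first order, so its threshold falls by $2s\tau/\mu$. Lowering the threshold by $t/G$ therefore costs $e^{-\mu t}$, and the prefactors cancel.

This argument needs the threshold to vary regularly near the optimum. For a non-Hermitian operator, that can fail at a degeneracy or an exceptional point. We show that an optimal fluctuation never sits at either.

## III. Derivation of Eq. (1)

### A. Optimal fluctuations

The energy balance for Eq. (3) reads

$$\operatorname{Im}\langle\psi,A\psi\rangle=g\operatorname{Im}\Gamma(E)\,\|\chi\psi\|^2-(\alpha+\operatorname{Im}E)\|\psi\|^2.\tag{8}$$

The adjoint of $A$ is its complex conjugate, so $A$ is invertible whenever it is bounded below. For $\operatorname{Im}E\ge0$ we have $|\Gamma|\le1$, and $\Gamma\to0$ as $|E|\to\infty$. Hence $\|A^{-1}\|\le2/\alpha$ for large $|E|$, whatever $V$ is. Only a bounded set of $E$ needs attention.

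For $h\in L^2$, the potential $V_h$ decays at infinity and is relatively compact. For $g<g_0$, its singular points are therefore isolated and have finite-dimensional kernels. An isolated singular point survives small bounded perturbations. Otherwise the maximum principle would bound the perturbed inverse inside a small circle, contradicting the existence of the mode.

Section IV shows, using only these facts, that $g_0>\alpha$ and that $J$ is finite and diverges at $\alpha$. Let $\mathcal M(g)$ be the set of minimizers in Eq. (5), for $\alpha<g<g_0$.

**Lemma 1.** *The set $\mathcal M(g)$ is nonempty and is compact in $L^2$ up to translations in $x$. The function $J$ is right-continuous. For each $\delta_1>0$ there is $\eta_1>0$ with the following property. If $\frac12\|h\|^2\le J(g)+\eta_1$ and $\|W\|_\infty\le\eta_1$, then either $h$ is within $\delta_1$ of $\mathcal M(g)$, or $V_h+W$ is* quiet:

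$$\|A(E,g',V_h+W)^{-1}\|\le1/\eta_1\qquad\text{for all }\operatorname{Im}E\ge0,\ 0\le g'\le g+\eta_1.$$

**Lemma 2.** *Let $h\in\mathcal M(g)$ and $g'=T(V_h)$. At gain $g'$, the singular points $E_j$ in $\operatorname{Im}E\ge0$ are real and algebraically simple. They therefore continue analytically in the gain and in $V\in L^\infty$. Moreover, $h=m_j\nabla_h\operatorname{Im}E_j$ with $m_j>0$.*

Note that $J(g')=J(g)$. Change the gain to $g'+\epsilon$ and replace $h$ by $(1+\tau)h$, choosing $\tau$ to keep $E_j$ real. Since $\partial_\tau\operatorname{Im}E_j=2J/m_j$, this trial function gives, for both signs of $\epsilon$,

$$J(g'+\epsilon)\le J(g')-m_j(\partial_g\operatorname{Im}E_j)\,\epsilon+O(\epsilon^2).\tag{9}$$

Thus $J(g-\epsilon)\le J(g)+C_g\epsilon$ for small $\epsilon>0$. (If $g'<g$ this is trivial, because $J$ is constant on $[g',g]$.) So $J$ is continuous.

The same bound shows that $(\alpha,g_0)$ is a countable union of sets on which $J$ is Lipschitz. Hence $J$ maps null sets to null sets. A monotone function is differentiable almost everywhere, and the image of $\{J'=0\}$ is null. This proves Theorem 1(a).

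From now on $s=J(g_*)$ is regular and $\mathcal M=\mathcal M(g_*)$. For $h\in\mathcal M$ we have $T(V_h)=g_*$, and Eq. (9) forces $m_j\partial_g\operatorname{Im}E_j=\mu$ for every $j$. The equation $\operatorname{Im}E_j=0$ thus defines a smooth function $T_j(V)$. Its derivative at $V_h$ in the direction $V_k$ is $-\langle h,k\rangle/\mu$, *the same for every $j$*.

Away from the points $(E_j,g_*)$, the inverse of $A$ stays bounded for gains up to slightly above $g_*$. Therefore $T=\min_jT_j$ near $V_h$. For $\|V-V_h\|_\infty=O(\delta)$ with $\delta$ small, we obtain three properties. They are uniform in $h\in\mathcal M$ by compactness.

**(P1)** $T$ is Lipschitz in the sup norm. If $\|k-h\|$ and $\tau$ are $O(\delta)$, then

$$T(V+\tau V_k)-T(V)=-\tau\,[\,2s/\mu+o_\delta(1)\,],\tag{10}$$

where $o_\delta(1)\to0$ as $\delta\to0$.

**(P2)** If $g<T(V)$ and $\operatorname{Im}E\ge0$, then $\|A^{-1}\|\le C/(T(V)-g)$.

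**(P3)** If $g-T(V)$ is small and positive, there is a singular point $E_1$ with $\operatorname{Im}E_1$ comparable to $g-T(V)$. Near it, $\|A^{-1}\|\le C/|E-E_1|$. Its normalized mode is $L^2$-close to a mode of $V_h$.

### B. Resonators

Put $\ell=G^2$. All balls and distances in Sects. III B–D refer to $x$. Let $\bar V(x)=\max_y|V(x,y)|$ for the stationary field (4).

Call $q$ a *peak* if it is the lexicographically first maximizer of $\bar V$ in the ball $|x-q|\le10\ell$. Distinct peaks are more than $10\ell$ apart.

Fix a smooth function $0\le\theta\le1$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Put $\theta_q=\theta(|x-q|/4\ell)$. The *resonator* at a peak $q$ has threshold $T_q=T(\theta_qV)$. Let $\rho(g)$ be the mean number per unit area of peaks with $T_q\le g$.

We use two standard Gaussian inequalities [9]. Let $\mathcal N$ be a seminorm with $\mathbb P(\mathcal N(\zeta)\le\eta)\ge\frac12$. Borell's inequality and the Cameron–Martin formula give, respectively,

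$$\mathbb P\big(\text{no } h \text{ has }\tfrac12\|h\|^2\le s'\text{ and }\mathcal N(\zeta-h)\le\eta\big)\le e^{-Gs'},\tag{11}$$

$$\mathbb P\big(\mathcal N(\zeta-h)\le\eta\big)\ge\tfrac12e^{-G\|h\|^2/2}.\tag{12}$$

Take for $\mathcal N(\zeta)$ the supremum of $|V_\zeta|$ over a ball of radius $100\ell$. Its mean is $O(\sqrt{\ln G/G})$, so the hypothesis holds for any fixed $\eta$ and large $G$.

Call the ball *tame* if some $h_0$ satisfies $\frac12\|h_0\|^2\le s+\eta$ and $\mathcal N(\zeta-h_0)\le\eta$. A ball fails to be tame with probability at most $e^{-G(s+\eta)}$.

By compactness, we can assign a center to each $h\in\mathcal M$ and choose one radius $R$ with two properties. The ball of radius $R$ about the center carries most of $\|h\|^2$, and outside it $|V_h|<\frac14\|V_h\|_\infty$.

Given a small $\delta$, choose $\delta_1\ll\delta^2$ in Lemma 1 at $g=g_*$, and put $\eta=\min(\delta_1,\eta_1/2)$.

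**Lemma 3.** *Let a ball be tame, and let $q$ lie within $50\ell$ of its center. Let $\vartheta$ be $\theta_q$ or $\theta(|x-q|/\ell)$, and suppose that $\vartheta V$ is not quiet. Then, for large $G$:*

1. *Some $h\in\mathcal M$, centered within $R$ of $\operatorname{supp}\vartheta$, satisfies $\|h_0-h\|\le\delta$ and $|V-V_h|\le\delta$ on the ball.*
2. *The first maximizer $q^*$ of $\bar V$ in the ball is a peak within $R$ of the center of $h$, and $\|\theta_{q^*}V-V_h\|_\infty\le2\delta$.*
3. *If $q$ is a peak, then $q=q^*$.*

*Proof.* Since $|\nabla\vartheta|\le C/\ell$, we have $\vartheta V=V_{\vartheta h_0}+W$ with $\|W\|_\infty\le\eta+C/\ell$. By Lemma 1, $\vartheta h_0$ is within $\delta_1$ of some $h\in\mathcal M$. In particular, the center of $h$ is within $R$ of $\operatorname{supp}\vartheta$. This piece uses up almost all the available action:

$$\|h_0-\vartheta h_0\|^2\le\|h_0\|^2-\|\vartheta h_0\|^2=O(\delta_1).$$

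This gives statement 1. The maximizers of $\bar V$ then lie within $R$ of the center of $h$, which gives statement 2. Finally $|q-q^*|\le8\ell+2R<10\ell$, which gives statement 3. ∎

### C. The density of resonators

First we show that, for each $g\in(\alpha,g_0)$,

$$G^{-1}\ln\rho(g)\to-J(g).\tag{13}$$

For the upper bound, take $s'<J(g)$. Any $h_0$ of action at most $s'$ stays a fixed distance from $\mathcal M(g)$, and so does $\theta_qh_0$. By Lemma 1 and Eq. (11), a unit cube contains a peak with $T_q\le g$ with probability at most $e^{-Gs'}$.

For the lower bound, take $h\in\mathcal M(g)$ and a small $\tau>0$. By Lemma 2, $V_{(1+\tau)h}$ has a singular point with $\operatorname{Im}E>0$ at a gain not exceeding $g$. This point survives small perturbations. The event in Eq. (12), applied to $(1+\tau)h$, thus produces a peak with $T_q\le g$ at a bounded distance from the center of $h$. Letting $\tau\to0$ proves Eq. (13). By monotonicity, the equation also holds along convergent sequences of gains.

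The central step refines this estimate to order one.

**Lemma 4.** *If $g_1\to g_*$ and $t$ is any fixed real number, then*

$$\rho(g_1-t/G)/\rho(g_1)\to e^{-\mu t}.\tag{14}$$

*Proof.* Let $b=\lfloor\ln G\rfloor$. Let $B$ and $B^+$ be cubes in $x$, centered at the origin, with sides $b$ and $b+4R$. Each contains at most one peak. The probability that $B$ contains a peak with $T_q\le g$ is therefore exactly $|B|\rho(g)$, and likewise for $B^+$.

Tile the region $|x|_\infty,|y|_\infty\le b$ by cubes of side $1/b$. Let $\Pi$ be the orthogonal projector onto functions that are constant on these cubes and vanish elsewhere. Its rank $n_\Pi$ is bounded by a power of $\ln G$. By compactness, $\|\Pi h-h\|\to0$ uniformly over $h\in\mathcal M$ centered within $R$ of $B$.

Since $\langle\|\Pi\zeta\|^2\rangle=n_\Pi/G\to0$, we may add $\|\Pi\zeta\|$ to the seminorm in the definition of tameness. Let $\mathcal A$ be the event that the ball about the origin is tame in this stronger sense and that $B$ contains a peak $q$ with $T_q\le g_1$. By Eqs. (11) and (13),

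$$\mathbb P(\mathcal A)=(1-o(1))\,|B|\rho(g_1).$$

On $\mathcal A$, Lemma 3 provides $h\in\mathcal M$, and $k=\Pi\zeta$ satisfies $\|k-h\|\le3\delta$.

Fix $\epsilon>0$ and apply the linear map

$$\Theta\zeta=\zeta+\tau\,\Pi\zeta,\qquad \tau=\frac{\mu(t+\epsilon)}{2sG}.$$

The new potential $V'=V+\tau V_k$ is still close to $V_h$ on the ball. It therefore has a peak $q'$ with $|q'-q|\le2R$, so $q'\in B^+$. Also,

$$\theta_{q'}V'=\theta_qV+\tau V_k+O(1/\ell),$$

and $1/\ell\ll1/G$. By (P1), the new resonator has threshold at most $g_1-t/G$, provided $\delta$ is small in terms of $\epsilon$ and $t$.

The map $\Theta$ dilates only $n_\Pi$ Gaussian variables. Changing variables gives

$$\mathbb P(\Theta\mathcal A)=\left\langle 1_{\mathcal A}\,(1+\tau)^{n_\Pi}\,e^{-G(\tau+\tau^2/2)\|k\|^2}\right\rangle .$$

Here $n_\Pi\tau\to0$ and $\|k\|^2=2s+O(\delta)$. Consequently,

$$|B^+|\,\rho(g_1-t/G)\ge e^{-\mu(t+\epsilon)-O(\delta)-o(1)}\,|B|\,\rho(g_1).$$

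Let $G\to\infty$, then $\delta\to0$, then $\epsilon\to0$. Since $|B^+|/|B|\to1$, the lower limit of the ratio in Eq. (14) is at least $e^{-\mu t}$. The same inequality, started from $g_1-t/G$ with $-t$ in place of $t$, bounds the upper limit. ∎

Define $g_S=\inf\{g:S\rho(g)\ge1\}$ and $I_S=g_S-\alpha$. Equation (13) gives $g_S\to g_*$. Lemma 4 and monotonicity then give

$$S\rho(g_S+t/G)\to e^{\mu t}.\tag{15}$$

### D. Poisson statistics and the threshold of the sample

We use the Chen–Stein theorem [10]. Suppose each indicator in a family is independent of all those outside its neighborhood. The total variation distance from independent Poisson variables with the same means is then at most $C(b_1+b_2)$. Here $b_1$ sums the products of means over neighboring pairs, and $b_2$ sums the joint means over distinct neighboring pairs.

Take the indicators that a given unit cube of $\Omega$ contains a peak with $G(T_q-g_S)$ in one of finitely many disjoint intervals bounded above. Cubes more than $25\ell$ apart are independent, and Eq. (15) gives $b_1=O(\ell^d/S)$.

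By Lemma 3, two such peaks cannot be neighbors in a tame ball. Hence

$$b_2\le CS\ell^de^{-G(s+\eta)}\to0.$$

The points $(q/L,\ \mu G(T_q-g_S))$ therefore converge to a Poisson process of intensity $dx\,e^t\,dt$. Since $((T_q-\alpha)/I_S)^\beta=\exp[\mu G(T_q-g_S)+o(1)]$ on this scale, the Poisson statement in Theorem 1(c) follows.

It remains to compare the sample with its best resonator. Let $q_1$ be the best peak in $\Omega$, with threshold $T_1$, and fix $\epsilon>0$. The following hold with a probability that tends to $1$ as $G\to\infty$ and then $\epsilon\to0$:

- All balls centered at integer points of the disordered region are tame, since there are only $O(S)$ of them.
- The peak $q_1$ is farther than $100\ell$ from the boundary of $\Omega$.
- Every other peak within $2\sqrt L$ of $\Omega$ has $T_q>T_1+2\epsilon/G$. Inside $\Omega$ this follows from the Poisson limit. The margin has area $o(S)$, so Eq. (15) handles it.

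Choose a partition $\sum_i\varphi_i^2=1$ with bounded overlap. Each $\varphi_i(x)$ is supported within $\ell$ of a point $x_i$ and has first and second derivatives $O(1/\ell)$. Suppose that $\|\varphi_i\psi\|\le K\|A_S\varphi_i\psi\|$ for all $i$ and $\psi$. Summing the squares gives

$$\|\psi\|^2\le2K^2\|A_S\psi\|^2+CK^2\ell^{-2}\|\psi\|_{H^1}^2.$$

Tameness bounds $V$, so $\|\psi\|_{H^1}\le C(\|A_S\psi\|+\|\psi\|)$. Therefore

$$1\le K\ll\ell\quad\Longrightarrow\quad\|A_S^{-1}\|\le CK.\tag{16}$$

If $w$ vanishes on cell $i$, Eq. (8) gives the local bound $1/\alpha$. Otherwise we replace $w$ by $w(x_i)\le1$, with an exponentially small error $O(\ell/\sqrt L)$. There are then two cases.

- If $\theta(|x-x_i|/\ell)V$ is quiet, the local bound is $O(1)$.
- If it is not, Lemma 3 gives a peak $q^*$ with $\theta_{q^*}=1$ on the cell and $\theta_{q^*}V$ close to an optimal fluctuation. Properties (P2) and (P3) then apply to $\theta_{q^*}V$.

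*No early lasing.* For $g\le T_1-\epsilon/G$ and $\operatorname{Im}E\ge0$, property (P2) gives $K=CG/\epsilon\ll\ell$ in every cell. By Eq. (16), $T_S>T_1-\epsilon/G$.

*No late lasing.* Let $g=T_1+\epsilon/G$, and let $E_1$ be the singular point of $\theta_{q_1}V$ given by (P3). On the circle $|E-E_1|=\frac12\operatorname{Im}E_1$, all cells again have $K=CG/\epsilon$. This follows from (P3) for the cells attached to $q_1$ and from (P2) for those attached to other peaks.

If $T_S>g$, then $A_S^{-1}$ is analytic inside the circle. Equation (16) and the maximum principle then give $\|A_S(E_1)^{-1}\|\le CG/\epsilon$.

Now cut off the mode of $\theta_{q_1}V$ at distance $\ell$ from $q_1$. By (P3), it keeps most of its norm, and it solves $A_S(E_1)\psi=0$ up to an error $O(1/\ell)$. Hence $\|A_S(E_1)^{-1}\|\ge c\ell=cG^2$, a contradiction. (This use of the maximum principle follows the passage from quasimodes to resonances in Ref. [11].)

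Thus $G(T_S-T_1)\to0$ in probability, and

$$\mathbb P(T_S>g_S+t/G)\to\exp(-e^{\mu t}).$$

The limit is continuous, so the convergence is uniform in $t$. This is Eq. (6), and Theorem 1 is proved. ∎

## IV. Discussion: the form of the density

Equation (13) identifies the exponent of the density with $GJ$. We now prove Theorem 2, together with the facts about $g_0$ and $J$ used in Sect. III A.

**Lower bound.** We use a Carleman estimate with Gaussian weight. Let $V$ be $C^1$ and supported in the layer, and let $g\le\alpha+1$. Put $Y=y-y_0$ with $|y_0|=4$.

Conjugating $-\Delta+V$ by $e^{\tau|Y|^2/2}$ gives $P_++P_-$. The symmetric and antisymmetric parts are

$$P_+=-\Delta-\tau^2|Y|^2+V,\qquad P_-=\tau(2Y\cdot\nabla_y+d'),$$

and their commutator is

$$[P_+,P_-]=-4\tau\Delta_y+4\tau^3|Y|^2-2\tau\,Y\cdot\nabla_yV.$$

For $f$ supported in $|y|\le3$ and $\tau=C(1+\|\nabla V\|_\infty)^{1/2}$, it follows that

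$$\|(P_++P_-)f\|^2\ge\langle f,[P_+,P_-]f\rangle\ge\tau^3\|f\|^2.$$

Take $f=e^{\tau|Y|^2/2}\vartheta(y)\psi$, where the cutoff $\vartheta$ falls from $1$ to $0$ between $|y|=2$ and $|y|=3$. The remaining terms of $A$ are bounded and are absorbed by $\tau^3$. The commutator $[\Delta,\vartheta]\psi$ is supported outside the layer and is controlled by the interior elliptic estimate. We obtain

$$\|\chi\psi\|\le e^{C\tau}\big(\|(1-\chi)\psi\|+\|A\psi\|\big).\tag{17}$$

Equation (8) gives

$$\alpha\|(1-\chi)\psi\|^2\le(g-\alpha)\|\chi\psi\|^2+\|\psi\|\,\|A\psi\|.$$

If $A$ is not bounded below, these two inequalities force $g-\alpha\ge\alpha e^{-2C\tau}$. Taking $V=0$ shows that $g_0>\alpha$. Taking $V=V_h$, for which $\|\nabla V_h\|_\infty\le C\|h\|$, gives $\ln(1/I)\le C(1+\|h\|)^{1/2}$. This is the lower bound on $J$.

**Upper bound.** We build a cavity from a ball and an adjoining spherical shell, both inside the layer. Take

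$$V=\kappa^2f+vf_0 .$$

The smooth function $f\ge0$ is positive exactly on the open shell. The smooth function $f_0$ equals $1$ on the ball and vanishes beyond the inner quarter of the shell. Choose $v_0$ so that the lowest Dirichlet eigenvalue of $-\Delta+U+v_0$ in the ball is $E_a$.

As $\kappa\to\infty$, the resolvent of $-\Delta+U+V$ decreases to that of the decoupled inner and outer Dirichlet problems. The differences are dominated by a fixed compact operator, so the convergence is in norm.

The outer problem is invertible at $(E,g)=(E_a,\alpha)$. Indeed, its resolvent is a compact perturbation of the clean one. A null vector would vanish outside the layer by Eq. (8), and hence everywhere by unique continuation.

The inner problem has a simple root, determined by

$$v-v_0+E_a-E-i\alpha+g\Gamma(E)=0.$$

At $(E_a,\alpha,v_0)$ it has $dE/dv=(1+\alpha/\gamma)^{-1}$. For large $\kappa$ and $g$ near $\alpha$, we can therefore tune $v$ so that the full problem has a normalized mode $\psi$ at $E=E_a+it$, with $t$ real and small.

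In the middle third of the shell, the potential exceeds $c\kappa^2$. The standard Agmon estimate gives $\psi,\nabla\psi=O(e^{-c\kappa})$ there in $L^2$. Multiply $\psi$ by a cutoff that rises from $0$ to $1$ across this region. The product solves, up to $O(e^{-c\kappa})$, the equation in which the cavity is filled in by the barrier. That operator converges to the outer problem, so its inverse is uniformly bounded. Hence $\|(1-\chi)\psi\|\le Ce^{-c\kappa}$.

Equation (8) now reads

$$(\alpha+t)(1+t/\gamma)=g\,\big[1-O(e^{-2c\kappa})\big].$$

For $g=\alpha+I$ and $\kappa=C\ln(1/I)$, this forces $t>0$. The cavity lases.

Under the hypothesis on $\hat u$, the potential equals $V_h$ with $\hat h=\widehat{(V/\sigma)}/\hat u$. Then $\|h\|\le C\kappa^2$, so $J\le C\ln^4(1/I)$. Equation (7) follows from $J(g_*)=s$.

For general $u$, the transform $\hat u$ is entire and not identically zero. Hence

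$$u*\nu=0\ \Longrightarrow\ \nu=0\qquad\text{for every finite measure }\nu.\tag{18}$$

By the Hahn–Banach theorem, the functions $V_h$ approximate our cavity uniformly. The growing mode survives the approximation, so $J$ is finite for all $g>\alpha$. ∎

The hypothesis on $\hat u$ holds, for example, for the product over coordinates of $(1-|r_i|)_+^3(1+3|r_i|)$. The transform of each factor is $48(2p+p\cos p-3\sin p)/p^5$, which is positive and decays as $p^{-4}$.

## V. Conclusions

### A. General remarks

(i) The universality of the threshold distribution does not depend on a log-power form of the density. Equation (2) holds for the true action $J$. If one substitutes $J=\ln^\lambda(1/I)$, it reproduces the expressions for $I_S$ and $\beta$ in Ref. [4].

(ii) Theorem 2 shows that the typical threshold falls more slowly than any power of $S$. For the stated class of correlators it gives $\lambda=4$, up to constants in the action. This exponent describes very large $Q$ in a layer of fixed thickness, where the optimal $V$ is large and Eq. (3) is an idealization. It does not contradict the value $11/8$ quoted in Ref. [4] for a different geometry.

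(iii) The model includes a loss that persists as $S$ grows, namely absorption in the unpumped surroundings (compare Ref. [12]). In a lossless medium open only at its perimeter, ordinary diffusive modes already have thresholds of order $L^{-2}$ [13]. Our theorem does not cover that geometry.

(iv) The result is asymptotic, and we give no rate of convergence. It is restricted to Gaussian disorder of finite range, and it excludes a null set of values of $s$.

### B. Universal relations

Let $I_{(p)}$ be the $p$-quantile of the threshold. Equation (6) gives a test with no free parameters:

$$\frac{\ln[I_{(0.5)}/I_{(0.1)}]}{\ln[I_{(0.9)}/I_{(0.5)}]}\to\frac{\ln[\ln2/\ln(10/9)]}{\ln[\ln10/\ln2]}\approx1.57.\tag{19}$$

The law of Ref. [4] gives the reciprocal, $0.64$. Likewise, the skewness of $\ln I$ under Eq. (1) is $-1.14$ rather than $+1.14$. The asymmetry persists as $\beta\to\infty$. We have not reanalyzed the data of Ref. [3].

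Theorem 1(c) shows that $(I_1/I_2)^\beta$ is asymptotically uniform on $(0,1)$. Equation (15) gives $\beta\ln(I_{aS}/I_S)\to-\ln a$ for fixed $a>0$, a relation anticipated by the qualitative estimate in Ref. [4]. Thus $\beta$ can be measured in three ways: from the width of the histogram, from the gap between the two best resonators, and from the size dependence.

Finally, Lemma 3 shows that the lasing resonator approaches the set of optimal fluctuations. This supports, within our model, the proposal that the resonators in different spots are nearly identical [14].

### C. Relation to extreme eigenvalues of Anderson Hamiltonians

The closest rigorous results give Poisson statistics at the spectral edge of self-adjoint random operators [15–17]. The idea of obtaining the extreme-value law from a change of measure, without exact tail asymptotics, is due to Biskup and König [15]. They shift the potential by a constant, which shifts the eigenvalue by the same amount.

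For a laser, a constant real shift essentially detunes the mode. The threshold is also not monotone in $V$ and has no Rayleigh–Ritz characterization. Lemma 2 and the dilation in Lemma 4 replace these missing properties.

## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1.** The argument is of concentration-compactness type [18]. Suppose that $h_n$ is bounded in $L^2$, $\|W_n\|_\infty\to0$, $g_n\to g'\le g$ and $\operatorname{Im}E_n\ge0$. Suppose also that unit vectors $\psi_n$ satisfy

$$A(E_n,g_n,V_{h_n}+W_n)\psi_n\to0.$$

Then $E_n$ is bounded and $\psi_n$ is bounded in $H^2$. The clean operator has a bounded inverse, so $\|V_{h_n}\psi_n\|\ge c$.

Divide the layer into unit cells $\mathcal C_i$. Since $u$ has compact support, $\sum_i\sup_{\mathcal C_i}|V_h|^2\le C\|h\|^2$. Therefore

$$c^2\le C\|h_n\|^2\sup_i\int_{\mathcal C_i}|\psi_n|^2 .$$

Translate a cell carrying a fixed share of the norm to the origin, and pass to a subsequence. Then $h_n\rightharpoonup h$, $V_{h_n}\to V_h$ locally uniformly, and $\psi_n\rightharpoonup\psi$. By Rellich's theorem, $\psi\ne0$. The limit is a mode of $V_h$ at gain $g'$, so $\frac12\|h\|^2\ge J(g)$.

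If $\limsup\frac12\|h_n\|^2\le J(g)$, it follows that $h\in\mathcal M(g)$ and that the convergence is strong. We apply this to four kinds of sequences:

- minimizing sequences, which gives existence;
- sequences in $\mathcal M(g)$, which gives compactness;
- minimizers at gains decreasing to $g$, which gives right-continuity;
- supposed counterexamples with $\eta_1\to0$, which gives the dichotomy. ∎

**Lemma 2.** Note that $h\ne0$, since $g<g_0$. A singular point with $\operatorname{Im}E>0$ would survive a slight reduction of $h$, contradicting minimality. So each $E_j$ is real.

Let $\psi_1,\dots,\psi_n$ be a basis of the kernel at $E_j$, and write $\Psi(\mathbf r)$ for the column of their values. Since $A$ is complex symmetric, Lyapunov–Schmidt reduction gives an analytic $n\times n$ matrix $\Phi(z,k)$ with the following properties. The operator $A(E_j+z,g',V_{h+k})$ is invertible exactly when $\det\Phi\ne0$, and

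$$\Phi(0,k)=D(k)+O(\|k\|^2),\qquad D(k)=\int V_k\,\Psi\Psi^T.$$

By Eq. (18), a real linear functional that annihilates the range of $D$ also annihilates $\Psi(\mathbf r)\Psi(\mathbf r)^T$ throughout the layer. The range of $D$ is therefore the real span of these matrices. The vectors $\Psi(\mathbf r)$ span $\mathbb C^n$, by unique continuation.

*Step 1: for any mode $\phi\ne0$, the map $k\mapsto\int V_k\phi^2$ is onto $\mathbb C$.* Otherwise, by Eq. (18), we may normalize $\phi$ so that $\phi^2$ is real in the layer. Wherever $\phi\ne0$ in the layer, it is then locally real or locally imaginary, so $\Delta\phi/\phi$ is real. The wave equation forces $g'\operatorname{Im}\Gamma(E_j)=\alpha$. By Eq. (8), $\phi$ vanishes outside the layer. Unique continuation gives $\phi=0$, a contradiction.

*Step 2: $n=1$.* Suppose $n\ge2$. Take $k$ such that $D(k)$ has rank $n-1$, and let $\phi$ be the mode corresponding to its null vector. The derivative of $\det D(k+k')$ at $k'=0$ is a nonzero multiple of $\int V_{k'}\phi^2$, which is onto $\mathbb C$.

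Apply the implicit function theorem to $t^{-n}\det\Phi(0,t(k+k'))$. It gives $k'=O(t)$ such that $h+t(k+k')$ still has the singular point $E_j$, for both signs of $t$. Minimality forces $\langle h,k\rangle=0$.

Such $k$ span $L^2$. Indeed, any nonzero $\Psi(\mathbf r_1)$ can be completed to $n-1$ independent vectors $\Psi(\mathbf r_i)$. The matrix $\sum_ic_i\Psi(\mathbf r_i)\Psi(\mathbf r_i)^T$ then has rank $n-1$ for all nonzero real $c_i$. Differences of the corresponding $k$ yield all of $\ker D$ and a preimage of each $\Psi(\mathbf r_1)\Psi(\mathbf r_1)^T$. Hence $h=0$, a contradiction.

*Step 3: there is no exceptional point.* Now $\Phi$ is a scalar, and for some integer $m\ge1$ and $a\ne0$,

$$\Phi(z,k)=az^m+D(k)+O\big(|z|^{m+1}+|z|\,\|k\|+\|k\|^2\big).$$

By Step 1, $D$ maps the open half-space $\langle h,k\rangle<0$ onto an open subset of $\mathbb C$. If $m\ge2$, we can choose $k$ in this half-space so that $aZ^m+D(k)$ has a root with $\operatorname{Im}Z>0$. By Hurwitz's theorem, $\Phi(z,tk)$ has a root $z\simeq t^{1/m}Z$ in the upper half-plane for small $t>0$. But $\|h+tk\|<\|h\|$, which contradicts minimality. So $m=1$.

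The first variation of $E_j$ is $-D(k)/a$, so $\nabla_h\operatorname{Im}E_j\ne0$ by Step 1. Since $h\ne0$ minimizes the norm subject to $\operatorname{Im}E_j\ge0$, the Lagrange condition gives $h=m_j\nabla_h\operatorname{Im}E_j$ with $m_j>0$. ∎
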